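\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{natbib}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\ds}{\,\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\MN}{\mathcal{MN}}
\newcommand{\toP}{\overset{\mathbb{P}}{\longrightarrow}}
\newcommand{\toS}{\overset{\mathcal{L}-s}{\longrightarrow}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{assumption}{Assumption}
\newenvironment{Assump}[1]
  {\renewcommand\theassumption{#1}\assumption}{\endassumption}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{corol}{Corollary}
\theoremstyle{definition}
\newtheorem{remk}{Remark}
\numberwithin{equation}{section}

\title{The Central Limit Theorem for Fourier Estimators of Volatility
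Functionals: A Correction and a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the main theorem of Chen (2019), a stable central limit theorem for
Fourier plug-in estimators of volatility functionals under irregular and
asynchronous sampling. As printed, the theorem is false: Fej\'er summation of
order $M$ creates a bias of order $1/M$, which exceeds the statistical error
for every admissible $M$. We give a short proof of the corrected statement,
with the same hypotheses, estimator, rate and asymptotic variance, and with an
explicit centering. The same proof shows that the printed conclusion holds
exactly as written once the Fej\'er weights are omitted. The argument applies
stochastic calculus only to finitely many Fourier coefficients at a time. The
nonlinear functional is then handled path by path with Parseval's identity.
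\end{abstract}

\section{Introduction}
Let $c$ be the spot covariance matrix of a continuous It\^o semimartingale
whose components are recorded at different times. The quantity of interest is
\begin{equation}\label{def.S}
  S(g)_T=\int_0^T g(c(t))\ds t
\end{equation}
for a smooth function $g$. \cite{c19} estimates it by inserting into $g$ the
spot estimator of \cite{mm02,mm09}. That estimator averages $2N+1$ products to
estimate each Fourier coefficient of $c$, and then forms a Fej\'er sum of order
$M$. No synchronization of the data is needed.

\textit{Which statement is at issue?} Theorem 3 of \cite{c19} asserts that
$N^{1/2}$ times the estimation error converges stably to a centered mixed
normal law. It assumes that $c$ is periodic and H\"older of order $\alpha>1/2$,
and that $N^{1/(1+2\alpha)}\ll M\ll N^{1/2}$. This assertion cannot be proved,
because it already fails for $g(x)=x^2$ and a deterministic trigonometric
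polynomial $c$. The error contains a term $-A(g)_T/M$, while
$N^{1/2}/M\to\infty$. The rate and the variance in the assertion are correct.

\textit{What is known about such limit theorems?} For synchronous data, plug-in
estimators and their biases are analyzed by \cite{jr13} and, for general
kernels, by \cite{fpw24}. On the Fourier side, \cite{cg11} prove stable
convergence for linear functionals of a bivariate volatility, and \cite{lmm19}
treat quarticity. Related spectral estimators are studied by \cite{anw23} and
\cite{o26}. The arguments of \cite{cg11} and \cite{o26} use Malliavin
differentiability of the diffusion coefficient, which is not assumed here. For
general $g$ and asynchronous data, the only argument we know is that of
\cite{c19}. It uses eleven lemmas, a mean-square theory of the spot estimator,
and seven families of auxiliary stochastic integrals. It also places the
Fej\'er mean of $\nabla g(c)$ inside It\^o integrals, although this mean
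depends on the whole path and need not be adapted.

\textit{What does this paper add?} Under the hypotheses of Chen's theorem, we
prove the following:
\begin{enumerate}
  \item Chen's estimator has the asserted limit after recentering by
  $A(g)_T/M$, and without recentering if and only if $A(g)_T=0$ almost surely;
  \item the estimator without Fej\'er weights has the asserted limit with no
  recentering.
\end{enumerate}
Two observations keep the proof short.
\begin{itemize}
  \item The normalized errors of the estimated Fourier coefficients are bounded
  in $L^2$, and $\nabla g(c)$ has more than half a derivative. So only finitely
  many frequencies matter, and stable convergence allows them to carry
  arbitrary random weights. Adaptedness of the weights plays no role.
  \item At a fixed frequency, the Dirichlet kernel can be cut to a shrinking
  band around the diagonal. After this, one covariance estimate
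  (lemma \ref{lem.decor}) gives the limit of the bracket, the asymptotic
  orthogonality to the Brownian motion, and the negligibility of the drift.
\end{itemize}

Several ingredients are borrowed. The kernels $d_{jk}$, the sampling condition
built on them, and the splitting of the error by It\^o's formula come from
\cite{cg11}; proposition \ref{prop.spec} is a multivariate version of their
limit theorem. Proving convergence in a weak norm and pairing with a smooth
gradient is familiar from nonparametric statistics; see \cite{br03} and
\cite{cn13}, and \cite{l96} for projection estimators of integral functionals.
Freezing coefficients over short intervals is standard in the high-frequency
literature \citep{jp12}. Lemma \ref{lem.holder} goes back to Bernstein, and the
limited accuracy $1/M$ of Fej\'er means is classical \citep{z02}. Apart from
textbook stochastic calculus and Fourier analysis, the one result used without
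proof is the stable martingale limit theorem of \cite{j97}, stated in appendix
\ref{apdx.mart}.

The remaining material is arranged as follows:
\begin{itemize}
  \item section \ref{sec.setting} fixes the model and the assumptions;
  \item section \ref{sec.method} defines the estimators;
  \item section \ref{sec.clt} states the limit theorems and gives the
  counterexample;
  \item appendices \ref{apdx.trig} and \ref{apdx.mart} collect four elementary
  lemmas, and appendices \ref{apdx.prop} and \ref{apdx.thm} contain the proofs.
\end{itemize}

\section{Setting}\label{sec.setting}
On a filtered probability space $(\Omega,\F,(\F_t),\PP)$, let
\begin{equation}\label{def.X}
  X(t)=X(0)+\int_0^t b(u)\ds u+\int_0^t\sigma(u)\ds W(u),
  \qquad c=\sigma\sigma^\T .
\end{equation}
Here $X$ takes values in $\R^d$, $W$ is a $d'$-dimensional Brownian motion, and
$b,\sigma$ are progressively measurable.

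\subsection{Notations}
For matrices, $x\cdot y=\sum_{j,k}x_{jk}y_{jk}$ without complex conjugation,
and $\|x\|$ is the Euclidean norm. The $L^p$ norm in time is $\|f\|_p$, and
$F(f)_q=\int_0^Tf(t)e^{-i2\pi qt/T}\ds t$. The letter $K$ denotes a finite
constant that may change between occurrences. We write $Z_n\toS\MN(0,V)$ for
stable convergence to a conditionally centered normal law. For scalars this
means that $\E[Ye^{ixZ_n}]\to\E[Ye^{-x^2V/2}]$ for all real $x$ and all bounded
random variables $Y$.

The sampling scheme is described by the following objects:
\begin{itemize}
  \item $X_j$ is recorded at times $\tau^j_0<\dots<\tau^j_{n_j}$ in $[0,T]$,
  and $\underline n=\min_jn_j\to\infty$;
  \item $\Delta$ is the largest of all the gaps $\tau^j_h-\tau^j_{h-1}$;
  \item $\theta_j(t)$ is the first $\tau^j_h\ge t$, or $\tau^j_{n_j}$ if there
  is none;
  \item the scaled Dirichlet kernel is
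  \[
    d_{jk}(t,u)=\frac1{2N+1}\sum_{|\ell|\le N}
    e^{i2\pi\ell[\theta_j(t)-\theta_k(u)]/T}.
  \]
  It is real, and $d_{jk}(t,u)=d_{kj}(u,t)$.
\end{itemize}
Dependence on the sample size is mostly suppressed.

\subsection{Assumptions}
We keep the labels of \cite{c19}.

\begin{Assump}{T}[spacing]\label{a.T}
The sequence of sampling schemes is independent of $X$. Every gap is at least
$\Delta/K$, and $\tau^j_0\le K\Delta$, $T-\tau^j_{n_j}\le K\Delta$ for all $j$.
\end{Assump}

\begin{Assump}{U}[local boundedness]\label{a.U}
There are stopping times $\tau_m\nearrow\infty$ such that $\|b\|+\|c\|\le m$ on
$[0,\tau_m]$.
\end{Assump}

\begin{Assump}{V-$\alpha$}[regularity]\label{a.V}
Almost every path of $c$ is $\alpha$-H\"older on $[0,T]$. The H\"older constant
may be random.
\end{Assump}

\begin{Assump}{F}[limiting sampling densities]\label{a.F}
For all $j,k,l,m$, put
$\Theta^n_{jk,lm}(u)=N\int_0^ud_{jk}(u,v)\,d_{lm}(u,v)\ds v$. There are
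integrable functions $\tilde\theta_{jk,lm}$ such that, for each $t\in[0,T]$,
\[
  \int_0^t\Theta^n_{jk,lm}(u)\ds u\toP\int_0^t\tilde\theta_{jk,lm}(u)\ds u .
\]
\end{Assump}

Chen lists three more limits, in which the arguments of the second kernel, of
the first kernel, or of both are interchanged. Since
$d_{jk}(v,u)=d_{kj}(u,v)$, these limits exist automatically and equal,
respectively,
\begin{equation}\label{four.theta}
  \acute\theta_{jk,lm}=\tilde\theta_{jk,ml},\qquad
  \check\theta_{jk,lm}=\tilde\theta_{kj,lm},\qquad
  \grave\theta_{jk,lm}=\tilde\theta_{kj,ml}.
\end{equation}
The next assumption is optional. It permits a larger $N$.

\begin{Assump}{ST}[synchronicity]\label{a.ST}
Neither $n_j$ nor the times $\tau^j_h$, $h\ge1$, depend on $j$.
\end{Assump}

The function $g$ takes values in $\R^r$ and satisfies
\begin{equation}\label{cond.g}
  g\in\mathcal C^2(\mathcal O)\ \text{ for an open set }
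  \mathcal O\subset\R^{d\times d}\text{ that contains the path of $c$ a.s.}
\end{equation}
Outside $\mathcal O$ it is an arbitrary measurable function.

\begin{remk}
We have spelled out two conventions that are implicit in \cite{c19}. The first
is that every component is observed up to $O(\Delta)$ from both ends of the
window. The second is that $g$ is defined on a full neighborhood of the path.
This is needed to define the estimator, because the spot estimates need not be
symmetric or positive semidefinite. A function given near the path on symmetric
matrices is covered by composing it with $x\mapsto(x+x^\T)/2$.
\end{remk}

\section{Fourier Method}\label{sec.method}
The spectrum of $c$ is estimated by
\begin{align}
  \widehat F(\mathrm dX_j)_\ell&=\sum_{h=1}^{n_j}e^{-i2\pi\ell\tau^j_h/T}
  \big[X_j(\tau^j_h)-X_j(\tau^j_{h-1})\big],\nonumber\\
  \widehat F(c_{jk})_q&=\frac1{2N+1}\sum_{|\ell|\le N}
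  \widehat F(\mathrm dX_j)_{q-\ell}\,\widehat F(\mathrm dX_k)_\ell .
  \label{def.Fhat}
\end{align}
For $\lambda\in\{0,1\}$, take the weights
$w_q=(1-\lambda|q|/M)\one_{\{|q|<M\}}$. The spot estimator and the functional
estimator are
\begin{equation}\label{def.Shat}
  \widehat c(t)=\frac1T\sum_{|q|<M}w_q\,\widehat F(c)_q\,e^{i2\pi qt/T},
  \qquad
  \widehat S^\lambda(g)_T=\frac TB\sum_{h=1}^Bg\Big(\widehat c\Big(\frac{hT}B\Big)\Big).
\end{equation}
The matrix $\widehat c(t)$ is real, because $\widehat F(c)_{-q}$ is the complex
conjugate of $\widehat F(c)_q$. The choice $\lambda=1$ gives Chen's estimator in
the case $c(0)=c(T)$, where no boundary terms are discarded. The choice
$\lambda=0$ uses the ordinary partial sum.

The conditions on the tuning parameters are those of Chen's theorem:
\begin{equation}\label{cond.tune}
\begin{gathered}
  N\to\infty,\qquad N\le\lfloor\underline n/2\rfloor-M+1,\qquad
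  N=o(\underline n^{4/5})\ \text{ unless assumption \ref{a.ST} holds},\\
  M/N^{1/(1+2\alpha)}\to\infty,\qquad M/N^{1/2}\to0,\qquad B/N^{1/2}\to\infty.
\end{gathered}
\end{equation}
Assumption \ref{a.T} gives $\Delta\le K/\underline n$, and hence
$\Delta\le K/N$.

\section{Stable Convergence and Asymptotic Normality}\label{sec.clt}
We begin with the Fourier coefficients, pass to general functionals, and then
examine the bias. For a family $\varphi=(\varphi_{jk})$ of $\R^r$-valued
functions of time, define
\begin{multline}\label{def.V}
  V[\varphi]=\sum_{j,k,l,m=1}^d\int_0^T\varphi_{jk}\,\varphi_{lm}^\T
  \Big\{\big[\tilde\theta_{jk,lm}+\grave\theta_{jk,lm}\big]c_{jl}\,c_{km}\\
  +\big[\acute\theta_{jk,lm}+\check\theta_{jk,lm}\big]c_{jm}\,c_{kl}\Big\}\ds t .
\end{multline}

\subsection{The volatility spectrum}
Write $\xi_q=N^{1/2}[\widehat F(c)_q-F(c)_q]$. For a trigonometric polynomial
$\varphi$ with $d\times d$ matrix values, let
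\[
  Z_n(\varphi)=\frac1T\sum_{|q|<M}F(\varphi)_{-q}\cdot\xi_q .
\]

\begin{prop}\label{prop.spec}
Assume (\ref{def.X}), (\ref{cond.tune}) and assumptions \ref{a.T}, \ref{a.U},
\ref{a.F}. Suppose that $c$ is continuous and that the sampling times are
nonrandom. Then
\begin{enumerate}
  \item[(a)] for each $m$,
  $\sup_n\max_{|q|<M}\E\big[\|\xi_q\|^2\one_{\{\tau_m\ge T\}}\big]<\infty$;
  \item[(b)] $Z_n(\varphi)\toS\MN(0,V[\varphi])$ for each fixed, nonrandom,
  real trigonometric polynomial $\varphi$.
\end{enumerate}
\end{prop}

\subsection{Functionals of the volatility matrix}
Let $\rho_{jk}(t)=\partial_{jk}g(c(t))$, and set
\begin{equation}\label{def.A}
  V(g)_T=V[\rho],\qquad
  A(g)_T=\frac1T\sum_{q\in\Z}|q|\,F(\rho)_{-q}\cdot F(c)_q .
\end{equation}
For $r>1$, $A(g)_T$ is defined coordinate by coordinate. The matrix $V(g)_T$ is
the asymptotic variance in Theorem 3 of \cite{c19}.

\begin{thm}\label{thm.main}
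Assume (\ref{def.X}), (\ref{cond.g}), (\ref{cond.tune}), assumptions \ref{a.T},
\ref{a.U}, \ref{a.F}, assumption \ref{a.V} with $\alpha>1/2$, and $c(0)=c(T)$.
Then the series in (\ref{def.A}) converges absolutely almost surely, and for
$\lambda\in\{0,1\}$,
\[
  N^{1/2}\Big[\widehat S^\lambda(g)_T-S(g)_T+\frac\lambda M\,A(g)_T\Big]
  \toS\MN\big(0,V(g)_T\big).
\]
In particular,
$N^{1/2}[\widehat S^0(g)_T-S(g)_T]\toS\MN(0,V(g)_T)$.
\end{thm}

Taking $g$ to depend on a single entry gives the corresponding correction of
Theorem 2 of \cite{c19}.

\subsection{The bias of Fej\'er summation}
\begin{corol}\label{corol.bias}
Under the conditions of theorem \ref{thm.main},
$M[\widehat S^1(g)_T-S(g)_T]\toP-A(g)_T$. The convergence
\[
  N^{1/2}\big[\widehat S^1(g)_T-S(g)_T\big]\toS\MN\big(0,V(g)_T\big),
\]
asserted in Theorem 3 of \cite{c19}, holds if and only if $A(g)_T=0$ almost
surely. Moreover,
\begin{equation}\label{douglas}
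  A(g)_T=\frac1{4T}\int_0^T\!\!\int_0^T
  \frac{[\rho(t)-\rho(u)]\cdot[c(t)-c(u)]}{\sin^2(\pi(t-u)/T)}\ds t\ds u .
\end{equation}
\end{corol}

Formula (\ref{douglas}) is the bilinear form of the integral of \cite{d31}. It
shows that $A(g)_T=0$ when $g$ is affine or $c$ is constant. It also shows that
$A(g)_T\ne0$ on every nonconstant path when $g$ is strictly convex or strictly
concave. This includes $x^2$, $1/x$ and $\log x$ on $(0,\infty)$.

\begin{remk}[a counterexample]
Take $d=T=1$, $b=0$, $c(t)=(2+\cos2\pi t)/7$ and $g(x)=x^2$. Then $c$ is
$1$-Lipschitz, so $\alpha=1$ is allowed. Sample at the times $h/n$, and let
$N=B=\lfloor n^{3/4}\rfloor$ and $M=\lfloor n^{3/10}\rfloor$. The functions
$\Theta^n_{11,11}$ are uniformly bounded by lemma \ref{lem.kernel}. By weak
compactness, assumption \ref{a.F} holds along a subsequence, to which we pass.
All of Chen's hypotheses are now satisfied. But $F(c)_{\pm1}=1/14$ gives
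$A(g)_T=1/49$, and therefore
\[
  N^{1/2}\big[\widehat S^1(g)_T-S(g)_T\big]\toP-\infty .
\]
The bias is visible without any probability. The Fej\'er mean of $c$ is
$[2+(1-1/M)\cos2\pi t]/7$, and its square integrates to
$S(g)_T-1/(49M)+1/(98M^2)$.
\end{remk}

\begin{remk}[where the term is lost]
Appendix E.1 of \cite{c19} integrates $[\rho(u)-\rho(t)][c(u)-c(t)]$ against
the Fej\'er kernel and bounds the result by $K[M^{-2\alpha}+M^{-1-\alpha}]$.
However, on the range $|u-t|>1/M$ the H\"older estimate yields only
$KM^{-1}\int_{1/M}^{T/2}x^{2\alpha-2}\ds x$. For $\alpha>1/2$ this is of order
$M^{-1}$.
\end{remk}

\section{Concluding Remark}
The Fourier plug-in method attains the rate and variance found by \cite{c19},
provided that the Fej\'er weights are dropped or their bias is accounted for.
The weights are usually introduced to secure uniform convergence. When
$\alpha>1/2$ they are not needed for this, because the Fourier series of $c$
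converges absolutely. We have not treated nonperiodic paths, nor the other
limit theorems of \cite{c19}, which omit assumption \ref{a.F} or allow a larger
$N$ for asynchronous data.

\appendix
\section{Trigonometric polynomials}\label{apdx.trig}
In all the appendices, $T=1$. The general case follows by replacing $X(t)$ with
$X(Tt)$ and $g(x)$ with $Tg(x/T)$. This turns $c(t)$ into $Tc(Tt)$ and
$\tilde\theta(t)$ into $\tilde\theta(Tt)/T$, and it leaves $S$,
$\widehat S^\lambda$, $\xi_q$, $A$ and $V$ unchanged. We also take $r=1$, by the
Cram\'er--Wold device. Write
\[
  e_q(t)=e^{i2\pi qt},\qquad \delta=N^{-1/2},\qquad
  \|f\|_{(s)}^2=\sum_{q\in\Z}|q|^{2s}\|F(f)_q\|^2 .
\]

\begin{lem}\label{lem.kernel}
Under assumption \ref{a.T} and (\ref{cond.tune}),
\[
  \sup_t\,N\!\int_0^1d_{jk}(t,u)^2\ds u\le K,\qquad
  N\!\iint_{|t-u|>\delta}d_{jk}(t,u)^2\ds u\ds t\le K\delta,\qquad
  |1-d_{jk}(t,t)|\le KN^2\Delta^2 .
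\]
In particular, the functions $\Theta^n_{jk,lm}$, and hence
$\tilde\theta_{jk,lm}$, are essentially bounded by $K$.
\end{lem}
\begin{proof}
With $x=\theta_j(t)-\theta_k(u)$, we have $|d_{jk}(t,u)|\le1$ and
$|d_{jk}(t,u)|\le1/((2N+1)|\sin\pi x|)$. Since
$|\theta_j(t)-t|\le K\Delta\le K/N$, it follows that
\[
  |d_{jk}(t,u)|\le\frac K{1+N\dist(t-u,\Z)} .
\]
This gives the first bound. If $t\in[\delta,1-\delta]$ and $|t-u|>\delta$, then
$\dist(t-u,\Z)\ge\delta$, so these $t$ contribute at most $K/(N\delta)=K\delta$
to the double integral. The other $t$ contribute at most $K\delta$ by the first
bound. Finally, $d_{jk}(t,t)$ is an average of cosines of angles of size at
most $KN\Delta$.
\end{proof}

\begin{lem}\label{lem.holder}
If $f$ is $1$-periodic and $\alpha$-H\"older, and $0<s<\alpha\le1$, then
$\|f\|_{(s)}<\infty$.
\end{lem}
\begin{proof}
Parseval's identity gives
$\sum_q4\sin^2(\pi qx)\|F(f)_q\|^2=\|f(\cdot+x)-f\|_2^2=O(x^{2\alpha})$.
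Integrate over $(0,1)$ against $x^{-1-2s}\ds x$. The right side has a finite
integral, and $\int_0^1\sin^2(\pi qx)x^{-1-2s}\ds x\ge|q|^{2s}/K$ by the
substitution $y=|q|x$.
\end{proof}

\begin{lem}\label{lem.riemann}
Let $p,\varphi$ be real matrix-valued trigonometric polynomials of degree less
than $M$, with $p$ taking values in $\mathcal O$. If $B\ge2M$, then
\[
  \Big|\frac1B\sum_{h=1}^Bg(p(h/B))-\int_0^1g(p)\ds t\Big|
  \le\frac1B\,\|\nabla g(p)-\varphi\|_2\,\|p'\|_2 .
\]
\end{lem}
\begin{proof}
Let $\beta(t)=Bt-\lfloor Bt\rfloor-1/2$. Integration by parts on each grid
interval, together with periodicity, shows that the difference on the left
equals $B^{-1}\int_0^1\beta\,\nabla g(p)\cdot p'\ds t$. The frequencies of
$\beta$ are nonzero multiples of $B$, whereas $\varphi\cdot p'$ has degree less
than $B$. We may therefore subtract $\varphi$ from $\nabla g(p)$ and apply the
Cauchy--Schwarz inequality.
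\end{proof}

\section{Martingale tools}\label{apdx.mart}
We use the following case of \citet[Theorem IX.7.3]{js03}, which is due to
\cite{j97}.
\begin{quote}
\itshape Let $\mathcal M_n$ be real square-integrable martingales that are
It\^o integrals with respect to $W$. Suppose that, for every $t\in[0,1]$,
$\langle\mathcal M_n,W\rangle_t\toP0$ and
$\langle\mathcal M_n\rangle_t\toP C_t$, where $C$ is continuous. Then
$\mathcal M_n(1)\toS\MN(0,C_1)$.
\end{quote}
Its hypotheses will be checked with the next lemma.

\begin{lem}\label{lem.decor}
Let $\eta_n$ be real progressively measurable processes with
$\E[\eta_n(t)^2]\le K$ for all $t$, and
$\E[\eta_n(t)\,|\,\F_{t-\delta}]=0$ for $t>\delta$. Then, for every bounded
progressively measurable $f$ and every $t\in[0,1]$,
\[
  \int_0^tf(u)\,\eta_n(u)\ds u\toP0 .
\]
\end{lem}
\begin{proof}
Replacing $f$ with $f\one_{[0,t]}$, we may take $t=1$. Put
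$f_n(u)=f(u-\delta)\one_{\{u>\delta\}}$. Continuity of translations in $L^2$
and dominated convergence give $\E\|f-f_n\|_2^2\to0$. Hence
$\E|\int_0^1(f-f_n)\eta_n\ds u|\to0$. If $v<u-\delta$, then
$f_n(v)\eta_n(v)f_n(u)$ is $\F_{u-\delta}$-measurable, so its product with
$\eta_n(u)$ has mean zero. Only pairs with $|u-v|\le\delta$ remain, and
$\E(\int_0^1f_n\eta_n\ds u)^2\le K\delta\to0$.
\end{proof}

\section{Proof of proposition \ref{prop.spec}}\label{apdx.prop}
Replacing $b(t),\sigma(t)$ with $b(t\wedge\tau_m),\sigma(t\wedge\tau_m)$
changes nothing on the event $\{\tau_m\ge1\}$, whose probability tends to one
as $m\to\infty$. We may therefore assume that $b$ and $\sigma$ are bounded.
Then $\E|\int_0^1f\ds X_j|^2\le K\E\|f\|_2^2$ for progressively measurable $f$.
Applying this twice to a nonrandom matrix kernel $H$ on $\{u\le t\}$ gives
\begin{equation}\label{iso}
  I(H):=\sum_{j,k}\int_0^1\Big(\int_0^tH_{jk}(t,u)\ds X_k(u)\Big)\ds X_j(t),
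  \qquad \E|I(H)|^2\le K\iint_{u\le t}\|H\|^2 .
\end{equation}
For the kernels used below, the inner integral is a finite linear combination
of increments of $X$ before time $t$, and is progressively measurable.

\subsection{decomposition}
Let $\chi_j$ be the indicator of $(\tau^j_0,\tau^j_{n_j}]$, and let $\varphi$
be a possibly complex trigonometric polynomial of degree less than $M$. By
(\ref{def.Fhat}),
\[
  \sum_{|q|<M}F(\varphi)_{-q}\cdot\widehat F(c)_q
  =\sum_{j,k}\int_0^1\!\!\int_0^1\varphi_{jk}(\theta_j(t))\,d_{jk}(t,u)\,
  \chi_j(t)\chi_k(u)\ds X_k(u)\ds X_j(t).
\]
The right side is a finite sum of products of increments. Apply It\^o's product
formula to each product, and use $d_{kj}(u,t)=d_{jk}(t,u)$. This yields
$Z_n(\varphi)=I(H)+R$, where
\begin{align*}
  H_{jk}(t,u)&=N^{1/2}\big[\varphi_{jk}(\theta_j(t))+\varphi_{kj}(\theta_k(u))\big]
  d_{jk}(t,u)\,\chi_j(t)\chi_k(u),\\
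  R&=N^{1/2}\sum_{j,k}\int_0^1\big[\varphi_{jk}(\theta_j(t))\,d_{jk}(t,t)\,
  \chi_j(t)\chi_k(t)-\varphi_{jk}(t)\big]c_{jk}(t)\ds t .
\end{align*}
We have $\chi_j\chi_k=1$ outside a set of measure $K\Delta$. Under assumption
\ref{a.ST}, $d_{jk}(t,t)=1$ wherever $\chi_j(t)\chi_k(t)=1$. Thus lemma
\ref{lem.kernel} gives
\[
  |R|\le KN^{1/2}\Big[\Delta\|\varphi'\|_\infty
  +\big(\Delta+N^2\Delta^2\one_{\{\text{\ref{a.ST} fails}\}}\big)
  \|\varphi\|_\infty\Big].
\]
Now let $\varphi$ have $e_{-q}$ as its only nonzero entry, so that
$Z_n(\varphi)$ is the corresponding entry of $\xi_q$. By (\ref{cond.tune}),
uniformly in $|q|<M$,
\[
  |R|\le K\big[M/N^{1/2}+N^{5/2}\underline n^{-2}
  \one_{\{\text{\ref{a.ST} fails}\}}\big]\to0 .
\]
Also $\E|I(H)|^2\le K$, by (\ref{iso}) and lemma \ref{lem.kernel}. This proves
(a). By linearity, $R\to0$ for every fixed $\varphi$.

\subsection{stable convergence}
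Fix a real $\varphi$, let $\psi=\varphi+\varphi^\T$, and introduce the band
kernel
\[
  G_{jk}(t,u)=N^{1/2}\,\psi_{jk}(t)\,d_{jk}(t,u)\,\one_{\{t-\delta<u\le t\}} .
\]
Lemma \ref{lem.kernel} shows that $\iint_{u\le t}\|H-G\|^2\to0$. Indeed, the
region outside the band contributes $O(\delta)$, and the set where
$\chi_j(t)\chi_k(u)=0$ contributes $O(\Delta)$. Elsewhere, the square bracket
in $H_{jk}$ differs from $\psi_{jk}(t)$ by $O(\delta+\Delta)$. By (\ref{iso}),
$Z_n(\varphi)=I(G)+o_p(1)$.

Define
\[
  U(t)=\int_0^tG(t,u)\,\sigma(u)\ds W(u),\qquad
  \mathcal M_n(t)=\int_0^tU(u)^\T\sigma(u)\ds W(u).
\]
Since $\sup_t\int\|G(t,u)\|^2\ds u\le K$, the Burkholder--Davis--Gundy
inequality gives $\E\|U(t)\|^4\le K$. Moreover, $U(t)$ is an It\^o integral
over an interval contained in $(t-\delta,t]$. By the martingale property and
the conditional It\^o isometry, lemma \ref{lem.decor} applies to both
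\begin{equation}\label{etas}
  U_j(t)\qquad\text{and}\qquad
  U_j(t)U_l(t)-\sum_{k,m}\int_0^tG_{jk}(t,v)\,G_{lm}(t,v)\,c_{km}(v)\ds v .
\end{equation}

\noindent\textbf{(1)} \textit{Drift and orthogonality.} The Cauchy--Schwarz
inequality gives $\|\int_0^tG(t,u)b(u)\ds u\|\le K\delta^{1/2}$. Consequently,
\[
  I(G)=\mathcal M_n(1)+\int_0^1U^\T b\ds t+o_p(1).
\]
Applying lemma \ref{lem.decor} to the first process in (\ref{etas}), we get
$\int_0^1U^\T b\ds t\toP0$ and
$\langle\mathcal M_n,W\rangle_t=\int_0^tU^\T\sigma\ds u\toP0$.

\noindent\textbf{(2)} \textit{The bracket.} We have
$\langle\mathcal M_n\rangle_t=\sum_{j,l}\int_0^tc_{jl}U_jU_l\ds u$. Applying
lemma \ref{lem.decor} to the second process in (\ref{etas}), we get
\begin{align*}
  \langle\mathcal M_n\rangle_t
  &=\sum_{j,k,l,m}\int_0^tc_{jl}(u)\int_0^uG_{jk}(u,v)\,G_{lm}(u,v)\,
  c_{km}(v)\ds v\ds u+o_p(1)\\
  &=\sum_{j,k,l,m}\int_0^t\psi_{jk}\,\psi_{lm}\,c_{jl}\,c_{km}\,
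  \Theta^n_{jk,lm}\ds u+o_p(1).
\end{align*}
In the second line we replaced $c_{km}(v)$ with $c_{km}(u)$, by uniform
continuity, and restored the region $v\le u-\delta$, by lemma \ref{lem.kernel}.

The $\Theta^n_{jk,lm}$ are nonrandom and uniformly bounded. Approximation by
step functions extends assumption \ref{a.F} to integrals against any continuous
function, in particular against each path of
$\psi_{jk}\psi_{lm}c_{jl}c_{km}$. Hence
\[
  \langle\mathcal M_n\rangle_t\toP C_t:=\sum_{j,k,l,m}\int_0^t
  \psi_{jk}\,\psi_{lm}\,c_{jl}\,c_{km}\,\tilde\theta_{jk,lm}\ds u .
\]
Expand $\psi_{jk}\psi_{lm}=(\varphi_{jk}+\varphi_{kj})(\varphi_{lm}+\varphi_{ml})$
and relabel the indices. By (\ref{four.theta}), the four resulting terms are
those of (\ref{def.V}), so $C_1=V[\varphi]$. The martingale limit theorem of
appendix \ref{apdx.mart} now proves (b). \qed

\section{Proof of theorem \ref{thm.main}, corollary \ref{corol.bias}}
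\label{apdx.thm}
We first reduce to nonrandom sampling. The estimator, $S$, $A$ and $V$ are
functions of $X$ and the sampling times, since $X$ determines $c$. It therefore
suffices to test stable convergence against products $Y_1Y_2$, where $Y_1$ is a
bounded function of $X$ and $Y_2$ a bounded function of the times. Every
subsequence has a further subsequence along which assumption \ref{a.F} holds
almost surely for all rational $t$, and then for all $t$ by lemma
\ref{lem.kernel}. By independence and dominated convergence, we may condition
on the times. Proposition \ref{prop.spec} is then available.

Write $\gamma_q=F(c)_q$, $\rho_q=F(\rho)_q$ and
$\rho^Q=\sum_{|q|<Q}\rho_qe_q$. Both $c$ and $\rho=\nabla g(c)$ are periodic
and $\alpha$-H\"older, because $\nabla g$ is Lipschitz on compact subsets of
$\mathcal O$. If $\alpha\le1$, take $s=(1+2\alpha)/4$, which lies in
$(1/2,\alpha)$. If $\alpha>1$, both functions are constant, and we take
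$s=3/4$. By lemma \ref{lem.holder}, $\|c\|_{(s)}$ and $\|\rho\|_{(s)}$ are
finite. Since $s>1/2$, the Cauchy--Schwarz inequality shows that
$\sum\|\gamma_q\|<\infty$ and that the series defining $A(g)_1$ converges
absolutely. Put
\[
  \e=(M/N)^{1/2}+M^{-s}\big(\|c\|_{(s)}+\|\rho\|_{(s)}\big).
\]
For $\alpha\le1$ we have $N^{1/2}M^{-2s}=(N^{1/(1+2\alpha)}/M)^{2s}$, and for
$\alpha>1$ the two seminorms vanish. In both cases (\ref{cond.tune}) gives
\begin{equation}\label{eps}
  N^{1/2}\e^2\to0\quad\text{almost surely.}
\end{equation}
Proposition \ref{prop.spec}(a) and Markov's inequality give
\begin{equation}\label{tight}
  \sum_{|q|<M}\|\xi_q\|^2=O_p(M),\qquad
  \sum_{0<|q|<M}|q|^{-2s}\|\xi_q\|^2=O_p(1).
\end{equation}

\subsection{linearization}
By definition,
\begin{equation}\label{decomp}
  \widehat c-c=N^{-1/2}\sum_{|q|<M}w_q\,\xi_q\,e_q
  +\sum_{q\in\Z}(w_q-1)\,\gamma_q\,e_q .
\end{equation}
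The first term is uniformly $O_p(M/N^{1/2})$, by (\ref{tight}) and the
Cauchy--Schwarz inequality. The second tends to zero uniformly, by dominated
convergence. Thus $\|\widehat c-c\|_\infty\toP0$.

Next, $|w_q-1|\le\min(1,|q|/M)\le(|q|/M)^s$ for all $q$, and
$|q|\le M^{1-s}|q|^s$ for $|q|<M$. Parseval's identity and (\ref{tight}) yield
\begin{equation}\label{norms}
  \|\widehat c-c\|_2=O_p(\e),\qquad
  \|\widehat c\,'\|_2=O_p(M\e),\qquad
  \|\rho-\rho^M\|_2\le\e .
\end{equation}

Almost surely, some closed neighborhood of the range of $c$, of positive random
radius, is a compact subset of $\mathcal O$. The Hessian of $g$ is bounded
there by a finite random variable. With probability tending to one, this
neighborhood contains every segment from $c(t)$ to $\widehat c(t)$. Hence
$\|\nabla g(\widehat c)-\rho^M\|_2=O_p(\e)$. Also $B\ge2M$ eventually, so lemma
\ref{lem.riemann} and Taylor's formula give
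\begin{equation}\label{taylor}
  \widehat S^\lambda(g)_1-S(g)_1
  =\int_0^1\big[g(\widehat c)-g(c)\big]\ds t+O_p\Big(\frac MB\e^2\Big)
  =\int_0^1\rho\cdot(\widehat c-c)\ds t+O_p(\e^2).
\end{equation}

The quantity $w_q-1+\lambda|q|/M$ vanishes for $|q|<M$. For $|q|\ge M$, its
modulus is at most $|q|/M\le(|q|/M)^{2s}$. Therefore
\[
  \Big|\sum_{q\in\Z}(w_q-1)\,\rho_{-q}\cdot\gamma_q+\frac\lambda MA(g)_1\Big|
  \le M^{-2s}\|\rho\|_{(s)}\|c\|_{(s)}\le\e^2 .
\]
Insert (\ref{decomp}) into (\ref{taylor}) and use (\ref{eps}). We obtain
\begin{equation}\label{linear}
  N^{1/2}\Big[\widehat S^\lambda(g)_1-S(g)_1+\frac\lambda MA(g)_1\Big]
  =L_n+o_p(1),\qquad L_n=\sum_{|q|<M}w_q\,\rho_{-q}\cdot\xi_q .
\end{equation}

\subsection{stable convergence}
Fix $Q\ge1$, and a basis $\varphi^1,\dots,\varphi^J$ of the real matrix-valued
trigonometric polynomials of degree less than $Q$. By proposition
\ref{prop.spec}(b) and linearity, the vector $(Z_n(\varphi^i))_{i\le J}$
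converges stably to a conditionally centered normal vector, whose covariance
form is $x\mapsto V[\sum_ix_i\varphi^i]$. Stable convergence holds jointly with
any fixed random vector, in particular with the coordinates of $\rho^Q$ in this
basis. Hence
\[
  Z_n(\rho^Q)\toS\MN\big(0,V[\rho^Q]\big).
\]
For $M>Q$, the Cauchy--Schwarz inequality gives
\[
  |L_n-Z_n(\rho^Q)|\le\frac QM\sum_{|q|<Q}\|\rho_{-q}\|\,\|\xi_q\|
  +\|\rho-\rho^Q\|_{(s)}
  \Big(\sum_{0<|q|<M}|q|^{-2s}\|\xi_q\|^2\Big)^{1/2}.
\]
The first term is $o_p(1)$ for fixed $Q$. In the second, the last factor is
$O_p(1)$ by (\ref{tight}) and does not depend on $Q$, while
$\|\rho-\rho^Q\|_{(s)}\to0$ almost surely as $Q\to\infty$. Finally,
$V[\rho^Q]\to V[\rho]$, because $\rho^Q\to\rho$ in $L^2$ and the other factors
in (\ref{def.V}) are bounded in time. Letting first $n$ and then $Q$ tend to
infinity, we find
\[
  \E\big[Ye^{ixL_n}\big]\to\E\big[Ye^{-x^2V[\rho]/2}\big]
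\]
for all real $x$ and bounded $Y$. Together with (\ref{linear}), this proves
theorem \ref{thm.main}. \qed

\subsection{the bias}
By theorem \ref{thm.main},
\[
  N^{1/2}\big[\widehat S^1(g)_1-S(g)_1\big]=-\frac{N^{1/2}}M\,A(g)_1+O_p(1),
\]
and $N^{1/2}/M\to\infty$. This gives the limit in probability in corollary
\ref{corol.bias}. If $\PP(A(g)_1\ne0)>0$, the left side is not tight. If
$A(g)_1=0$ almost surely, the theorem gives the centered limit. Lastly, by
Parseval's identity,
\[
  \int_0^1[\rho(t+x)-\rho(t)]\cdot[c(t+x)-c(t)]\ds t
  =\sum_{q\in\Z}4\sin^2(\pi qx)\,\rho_{-q}\cdot\gamma_q .
\]
Divide by $4\sin^2(\pi x)$ and integrate over $(0,1)$. Since
$\int_0^1\sin^2(\pi qx)/\sin^2(\pi x)\ds x=|q|$ and the series for $A(g)_1$
converges absolutely, we obtain (\ref{douglas}). \qed

\end{document}
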